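\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\title{Some differential complexes of least possible rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On any smooth manifold of dimension $n\geq3$ we construct a fine resolution of
the constant sheaf $\C$ by differential operators between trivial bundles of
ranks $1,2,2,\ldots,2,1$. The total rank is $2n$, against $2^n$ for the de~Rham
complex, and no resolution by differential operators is smaller in any degree.
The same ranks suffice for the parallel sections of any flat bundle. On $\R^n$
the operators may be taken to have polynomial coefficients and order
$O(n\log n)$ and, at the same time, to form an elliptic complex. The
construction extends the cancellations behind the Engel complex but needs no
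geometric structure.
\end{abstract}

\maketitle

\section{Introduction}
In~\cite{BEGN}, Bryant, Eastwood, Gover, and Neusser use a distribution on a
manifold to cancel parts of the de~Rham complex. What remains is a smaller
resolution of the constants, whose operators may have higher order. Their
examples include the Rumin complex~\cite{R1} and the Bernstein-Gelfand-Gelfand
(BGG) complexes \cite{CD,CSS} of several parabolic geometries. On a Carnot group
the general construction is due to Rumin~\cite{R2}, and the surviving ranks are
the Betti numbers of the Lie algebra. By a theorem of Dixmier~\cite{Di}, these
are at least $1,2,\ldots,2,1$. Contact $3$-manifolds and Engel manifolds attain
this bound, but the ranks are usually much larger. For contact manifolds their
sum grows exponentially with the dimension, and for the full flags in $\R^k$, of
dimension $k(k-1)/2$, it is~$k!$. One would like to know how far the ranks can
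be lowered, on which manifolds, and at what cost in order.

There is also an algebraic precedent. Stafford~\cite{St} proved that every left
ideal of the Weyl algebra has two generators and that stably free modules of
rank at least two are free. Coutinho and Holland~\cite{CH} obtained versions of
his results for smooth affine varieties. Leykin~\cite{L} and Quadrat and
Robertz~\cite{QR} made them algorithmic, and Albert, Moser, and
Philipp~\cite{AMP} have recently settled Stafford's conjecture on torsion
modules. The bare existence of a resolution with ranks $1,2,\ldots,2,1$ on $\R^n$
can be extracted from Stafford's theorems. We know of no polynomial bound on
order, and no control on symbols, to be had in this way, and we shall not use
these results.

In this article we determine the least possible ranks. They are $1,2,\ldots,2,1$
on every manifold of dimension $n\geq 3$, compact or not, and for every flat
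coefficient bundle (Theorems~\ref{main} and~\ref{lower}). On $\R^n$, and on any
manifold with trivial complexified tangent bundle, the de~Rham complex can be
reduced to these ranks with operators of order at most $2n\log_2n$
(Theorem~\ref{order}). On $\R^n$ one can have ellipticity as well
(Theorem~\ref{elliptic}). Unlike the BGG complexes, ours depend on choices. On a
general manifold we use complex coefficients and obtain only an exponential
bound on the order, and we leave open the elliptic problem on closed manifolds.

Unless otherwise stated, bundles are complex. All operators are linear and of
finite order. Two complexes are \emph{equivalent} if they are homotopy
equivalent by maps and homotopies that are differential operators. They then
have the same cohomology on the level of sheaves, of global sections, and of
sections with compact support. A complex is \emph{thin}, of length~$n$, if its
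bundles are trivial and have ranks $1,2,\ldots,2,1$ in degrees $0,1,\ldots,n$.

\section{The Engel complex}\label{engel}
All our cancellations are instances of Gaussian elimination, in the following
well-known form (cf.~\cite{BN}).

\begin{lemma}\label{gauss}
Let $C^\bullet$ be a complex of differential operators with $C^k=E\oplus E'$ and
$C^{k+1}=F\oplus F'$, and write
$$d_k=\begin{pmatrix}\varphi&\beta\\ \gamma&\delta\end{pmatrix}.$$
Suppose that $\varphi:E\to F$ has a differential inverse. Then $C^\bullet$ is
equivalent to the complex obtained by replacing $d_k$ with
$\delta-\gamma\varphi^{-1}\beta:E'\to F'$, deleting the rows of $d_{k-1}$
belonging to~$E$, and deleting the columns of $d_{k+1}$ belonging to~$F$.
\end{lemma}
\begin{proof}
Apply the automorphisms
$$\begin{pmatrix}1&\varphi^{-1}\beta\\0&1\end{pmatrix}\text{ of }C^k
\qquad\text{and}\qquad
\begin{pmatrix}1&0\\-\gamma\varphi^{-1}&1\end{pmatrix}\text{ of }C^{k+1}.$$
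They turn $d_k$ into $\varphi\oplus(\delta-\gamma\varphi^{-1}\beta)$ and change
neither the $E'$-component of $d_{k-1}$ nor the restriction of $d_{k+1}$
to~$F'$. Since $d^2=0$ and $\varphi$ is invertible, the $E$-component of
$d_{k-1}$ and the restriction of $d_{k+1}$ to $F$ now vanish. Hence the
contractible complex $\varphi:E\to F$ splits off.
\end{proof}

Consider $\R^4$ with co\"ordinates $(t,x,y,z)$ and the forms
$$\omega^1=dz+t\,dy+\tfrac12t^2dx,\qquad\omega^2=dy+t\,dx,\qquad\omega^3=dx.$$
Then $d\omega^1=dt\wedge\omega^2$ and $d\omega^2=dt\wedge\omega^3$, so
$\omega^1$ and $\omega^2$ define the standard Engel structure. Let $P_k$ denote
the $k$-forms not involving~$dt$, so that $\Lambda^k=P_k\oplus(dt\wedge
P_{k-1})$. The component $P_k\to dt\wedge P_k$ of the exterior derivative is the
Lie derivative $L$ along~$\partial_t$, and
$$\omega^1\stackrel{L}{\longmapsto}\omega^2\stackrel{L}{\longmapsto}\omega^3,
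\qquad
\omega^1\wedge\omega^2\stackrel{L}{\longmapsto}\omega^1\wedge\omega^3
\stackrel{L}{\longmapsto}\omega^2\wedge\omega^3.$$
These four arrows are the four cancellations that lead, in \cite[\S3]{BEGN},
from the ranks $1,4,6,4,1$ to the ranks $1,2,2,2,1$. They are available because
each $P_k$ has a frame consisting of one section and its successive derivatives.

Nothing else is needed. Let $Z$ be a vector field, possibly complex. A
\emph{derivative along $Z$} on a bundle $P$ of rank $r$ is an operator $L$ on
$P$ with $L(fs)=(Zf)s+fLs$. As for ordinary differential equations~\cite{K}, a
section $s$ is \emph{cyclic} if $s,Ls,\ldots,L^{r-1}s$ is everywhere a frame.

\begin{theorem}\label{cyclic}
Let $C^\bullet$ be a complex of differential operators of order at most~$N$,
where $N\geq1$, with
$$C^k=P_k\oplus Q_{k-1}\quad(0\leq k\leq n),\qquad P_n=Q_{-1}=0.$$
Suppose, for $0\leq k<n$, that $Q_k$ is a copy of~$P_k$, of rank $r_k\geq1$, and
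that the component $P_k\to Q_k$ of the differential is a derivative along $Z$
admitting a cyclic section. Then $C^\bullet$ is equivalent to a thin complex
whose $k$th operator has order at most $2N+r_k-2$.
\end{theorem}
\begin{proof}
Fix $k$, write $r=r_k$, and use the cyclic frame $s_j=L^js$ in both $P_k$
and~$Q_k$. If $r=1$ there is nothing to cancel. Otherwise put
$$E=\operatorname{span}\{s_0,\ldots,s_{r-2}\}\subset P_k,\qquad
F=\operatorname{span}\{s_1,\ldots,s_{r-1}\}\subset Q_k.$$
The component $\varphi:E\to F$ sends $\sum f_js_j$ to $\sum g_js_j$, where
$$g_j=f_{j-1}+Zf_j\quad(1\leq j\leq r-2),\qquad g_{r-1}=f_{r-2}.$$
It has the inverse
\begin{equation}\label{inverse}
f_j=g_{j+1}-Zg_{j+2}+Z^2g_{j+3}-\cdots,
\end{equation}
which has order at most $r-2$. Lemma~\ref{gauss} leaves one trivial line in
$P_k$ and one in~$Q_k$, and the new $k$th operator has order at most
$N+(r-2)+N$. The adjacent operators lose only rows belonging to $P_k$ or columns
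belonging to~$Q_k$. Their orders do not increase, and their components
$P_{k\pm1}\to Q_{k\pm1}$ are untouched. We may therefore treat each $k$ in turn.
\end{proof}

\section{A complex in five variables}\label{five}
On $\R^5$ the analogous co-frame has $L\omega^j=\omega^{j+1}$ for $j=1,2,3$ and
$L\omega^4=0$. It defines the standard Goursat structure. On the span of the
$\omega^i\wedge\omega^j$ the operator $L$ has two Jordan blocks, of sizes $5$
and~$1$. No constant combination of these forms is cyclic, and the Rumin complex
accordingly has ranks $1,2,3,3,2,1$.

There is, however, no need to choose the cyclic section of $P_2$ from among
these forms. If $e_0,\ldots,e_{r-1}$ is any frame annihilated by~$\partial_t$,
then
\begin{equation}\label{section}
s=e_0+te_1+\frac{t^2}{2!}e_2+\cdots+\frac{t^{r-1}}{(r-1)!}e_{r-1}
\end{equation}
is cyclic. Indeed, the frame $s,\partial_ts,\ldots,\partial_t^{r-1}s$ differs
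from the given one by $\exp(tJ)$, where $J$ is a nilpotent Jordan block. Taking
the $e_j$ to be the six co\"ordinate $2$-forms without~$dt$, we obtain from
Theorem~\ref{cyclic} a resolution with ranks $1,2,2,2,2,1$.

The same argument produces a thin resolution on $\R^n$ for every~$n$. As it
stands it is only local, its orders are exponential in~$n$, and it takes no
account of ellipticity. We deal with these points in \S\ref{global},
\S\ref{revisited}, and \S\ref{ell}, respectively.

\section{Complexes on an arbitrary manifold}\label{global}
A closed manifold need not carry a nowhere vanishing real vector field, and the
bundles $P_k$ need not be trivial. The first difficulty disappears if $Z$ is
allowed to be complex. This has a second advantage: a complex Wronskian vanishes
in real codimension two, so its zeros can be removed.

We shall use Gromov's convex integration theorem \cite[\S2.4.3]{G} (see
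also~\cite{Sp}) in the following form. Let $P$ be a vector bundle over~$M$, and
let ${\mathcal R}\subset J^\ell P$ be open. A \emph{principal subspace} is an
affine subspace $j+\xi^\ell\otimes P_x$, where $j\in J^\ell_xP$ and $\xi$ is a
non-zero real covector at~$x$. Suppose that, for each principal subspace, every
component of its intersection with ${\mathcal R}$ has the whole subspace as
convex hull. If ${\mathcal R}\to M$ has a continuous section, then $P$ has a
smooth section whose $\ell$-jet lies everywhere in~${\mathcal R}$.

\begin{lemma}\label{wronskian}
Let $Z$ be a nowhere vanishing complex vector field. Any derivative along $Z$ on
a trivial bundle admits a cyclic section.
\end{lemma}
\begin{proof}
Let $r=\ell+1$ be the rank of the bundle~$P$. We may assume that $\ell\geq1$.
Define ${\mathcal R}\subset J^\ell P$ by
$$s\wedge Ls\wedge\cdots\wedge L^\ell s\neq0.$$
Adding $\xi^\ell\otimes w$ to the jet of $s$ leaves $s,\ldots,L^{\ell-1}s$
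unchanged and adds a fixed multiple of $\xi(Z)^\ell w$ to~$L^\ell s$. The
Wronskian is thus a complex affine function of~$w$. The set on which it does not
vanish is empty, or everything, or the complement of a complex hyperplane. In
the last case this set is connected and its convex hull is everything.

The homomorphism $J^\ell P\to P^{\oplus r}$ given by $(s,Ls,\ldots,L^\ell s)$ is
triangular with respect to the order of jets, and its diagonal parts are the
contractions with $1,Z,\ldots,Z^\ell$. Since $Z$ does not vanish, it is
surjective. Hence a frame of $P$ lifts to a section of~${\mathcal R}$, and
Gromov's theorem applies.
\end{proof}

Now let $M$ have dimension $n\geq3$ and let $V$ be a bundle of rank $m\geq1$
with a flat connection. The complexified tangent bundle has real rank $2n>n$, so
it has a nowhere vanishing section~$Z$. Choose a $1$-form $\theta$ with
$\theta(Z)=1$, and let $W_k$ denote the $V$-valued $k$-forms annihilated by
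contraction with~$Z$. Then
$$\Lambda^k\otimes V=W_k\oplus(\theta\wedge W_{k-1}).$$
The component $W_k\to\theta\wedge W_k$ of the coupled exterior derivative is
$\omega\mapsto\theta\wedge\iota_Zd^\nabla\omega$, and $\iota_Zd^\nabla$ is a
derivative along~$Z$ on~$W_k$. To make the bundles trivial we proceed as
follows.
\begin{itemize}
\item The annihilator of $Z$ in $\Lambda^1$ has real rank $2n-2>n$, so it splits
as the sum of a trivial line and a bundle $G$ of rank $n-2$. Put
$U_k=\Lambda^kG\otimes V$. Then $W_k\cong U_k\oplus U_{k-1}$.
\item For $0\leq k\leq n-2$, choose $B_k$ of rank at most $n$ such that
$U_k\oplus B_k$ is trivial. This is possible because, by general position, $U_k$
is spanned by $n+\operatorname{rank}U_k$ sections. Put $B_{-1}=B_{n-1}=0$.
\item Choose a connection on each $B_k$ and add to the de~Rham complex, in
degrees $k,k+1,k+2$, the complex
$$B_k\longrightarrow B_k\oplus B_k\longrightarrow B_k,\qquad
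b\mapsto(b,\nabla_Zb),\quad(b',b'')\mapsto\nabla_Zb'-b''.$$
It is contracted by $(b',b'')\mapsto b'$ and $c\mapsto(0,-c)$.
\end{itemize}
Assign $b$ to~$P_k$, $b''$ to~$Q_k$, $b'$ to~$P_{k+1}$, and $c$ to~$Q_{k+1}$.
Also assign $W_k$ to $P_k$ and $\theta\wedge W_k$ to~$Q_k$. The enlarged complex
is of first order and has the shape required in Theorem~\ref{cyclic}, with
$$P_k=W_k\oplus B_k\oplus B_{k-1}\cong
(U_k\oplus B_k)\oplus(U_{k-1}\oplus B_{k-1})$$
trivial. Its component $P_k\to Q_k$ is
$\iota_Zd^\nabla\oplus\nabla_Z\oplus\nabla_Z$, which has a cyclic section by
Lemma~\ref{wronskian}. This proves our main result.

\begin{theorem}\label{main}
Let $M$ be a smooth manifold of dimension $n\geq3$ and let $V$ be a flat bundle
of rank $m\geq1$ over~$M$. The de~Rham complex coupled to $V$ is equivalent to a
thin complex. In particular, writing ${\mathcal E}$ for the sheaf of smooth
complex-valued functions and ${\mathbb V}$ for the sheaf of parallel sections
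of~$V$, there is a locally exact complex
$$0\to{\mathbb V}\to{\mathcal E}\xrightarrow{\,D_0\,}{\mathcal E}^2
\xrightarrow{\,D_1\,}{\mathcal E}^2\to\cdots\to{\mathcal E}^2
\xrightarrow{\,D_{n-1}\,}{\mathcal E}\to0,$$
where $D_k$ is a differential operator of order at most $m\binom{n-1}{k}+2n$.
\end{theorem}

Thus any flat bundle, whatever its rank and holonomy, is defined by two
equations on one function. The BGG complexes of a locally flat parabolic
geometry are equivalent to coupled de~Rham complexes~\cite{CD}, so after
complexification the theorem applies to all of them.

Apart from the bound on the order, the dimension of $M$ entered only in
providing two independent complex vector fields. The same proof therefore gives
the following.

\begin{theorem}
Let ${\mathcal V}$ be an involutive sub-bundle of rank $\ell$ of the
complexified tangent bundle, having two everywhere independent sections. Let $V$
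be a non-zero bundle with a flat partial connection along~${\mathcal V}$. Then
the complex $\Lambda^\bullet{\mathcal V}^*\otimes V$ is equivalent to a thin
complex of length~$\ell$.
\end{theorem}

For example, a Stein manifold of complex dimension $\ell\geq3$ has the homotopy
type of a CW complex of dimension at most~$\ell$, so $T^{0,1}$ has two
independent sections. The Dolbeault complex of any non-zero holomorphic vector
bundle on such a manifold is therefore equivalent to a thin complex.

\section{The least possible ranks}
Nothing further can be cancelled, and no other construction can do better.

\begin{theorem}\label{lower}
Let ${\mathbb V}$ be a non-zero locally constant sheaf of vector spaces on a
connected $n$-manifold, and let
$$0\to{\mathbb V}\to E^0\xrightarrow{\,D_0\,}E^1\xrightarrow{\,D_1\,}E^2
\to\cdots$$
be a locally exact complex in which the $D_k$ are differential operators between
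vector bundles. Then $E^0$ and $E^n$ have rank at least~$1$, and $E^k$ has rank
at least $2$ for $0<k<n$.
\end{theorem}
\begin{proof}
Suppose that $D_k$ vanishes over a ball~$U$, for some $k<n$. Then
$E^0\to\cdots\to E^k\to0$ is a fine resolution of ${\mathbb V}$ over~$U$. This
contradicts $H^n_c(U,{\mathbb V})\neq0$. Hence none of $D_0,\ldots,D_{n-1}$
vanishes on an open set and, in particular, $E^0,\ldots,E^n$ are non-zero.

Suppose that $E^k$ is a line bundle, where $0<k<n$, and trivialise the bundles
locally. Then $D_kD_{k-1}=0$ says that $ST=0$ for every entry $S$ of $D_k$ and
every entry $T$ of~$D_{k-1}$. Choose a non-zero~$T$, and shrink to an open set
on which it has constant order and nowhere vanishing principal symbol. Choose
$S$ non-zero on this set and shrink again in the same way. Then $ST$ has
non-zero principal symbol, a contradiction.
\end{proof}

Variable coefficients are essential for attaining this bound when $n\geq4$. If a
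resolution of the constants on $\R^n$ has constant coefficients, then by the
Ehrenpreis-Malgrange theorem~\cite{E} its transposed matrices form a free
resolution of a one-dimensional module over the polynomial ring. Its ranks are
then at least the binomial coefficients~$\binom nk$.

\section{The Euclidean complex revisited}\label{revisited}
The orders found in \S\ref{five} are large because the ranks of the $P_k$ are
large. The remedy is to make two halves of the complex thin before introducing
the variable~$t$. In this section the coefficients may be real.

If $W^\bullet$ is a complex and $T$ is an operator commuting with its
differential, write $K(T;W)$ for the complex with $W^k\oplus W^{k-1}$ in degree
$k$ and differential
$$(u,v)\longmapsto(du,\,Tu-dv).$$
Its component from $P_k=W^k$ to $Q_k=W^k$ is~$T$. An equivalence $W\simeq W'$
whose maps and homotopies commute with $T$ induces an equivalence
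$K(T;W)\simeq K(T;W')$. Iterating this construction gives the Koszul complex of
any commuting operators. For $\partial_1,\ldots,\partial_n$ this is the de~Rham
complex of~$\R^n$.

\begin{theorem}\label{order}
For $n\geq2$, the de~Rham complex of $\R^n$ is equivalent, by operators with
real polynomial coefficients, to a thin complex whose operators have order at
most $2n\log_2n$ and coefficients of degree at most $8n\log_2n$.
\end{theorem}
\begin{proof}
For $n=1$ and $n=2$ the de~Rham complex is already thin. For $n\geq3$, put
$a=\lfloor(n-1)/2\rfloor$ and $b=\lfloor n/2\rfloor$, and write
$\R^n=\R^a\times\R^b\times\R$ with $t$ as the last co\"ordinate. By induction we
have thin complexes on $\R^a$ and~$\R^b$. Let $N\geq1$ bound their orders and
let $c$ bound the degrees of their coefficients.

Let $W$ be their tensor product. Operators in the two sets of variables commute,
so $W$ is equivalent to the de~Rham complex of $\R^{a+b}$ by operators
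independent of~$t$. Hence $K(\partial_t;W)$ is equivalent to the de~Rham complex
of~$\R^n$. The operators of $W$ obey the same bounds $N$ and~$c$. The first
factor has total rank $2a$ and the second has rank at most $2$ in each degree,
so the rank $r_k$ of $W^k$ satisfies
$$1\leq r_k\leq4a<2n\qquad(0\leq k<n).$$

Use the cyclic sections~(\ref{section}). The matrices $\exp(\pm tJ)$ have degree
less than~$2n$, so in the cyclic frames the coefficients of $K(\partial_t;W)$
have degree at most $c+4n$. The operator (\ref{inverse}) has constant
coefficients. Theorem~\ref{cyclic} and its proof therefore give a thin complex
of order at most $2N+2n$, with coefficients of degree at most $2c+8n$.

For $n=3$ we have $N=1$ and $c=0$, and the stated bounds hold. For $n\geq4$ we
may take $N=n\log_2(n/2)$ and $c=4n\log_2(n/2)$, which gives exactly the stated
bounds.
\end{proof}

The theorem consists of identities in the Weyl algebra, so it can be moved to
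other manifolds. Suppose that $z_1,\ldots,z_n$ are complex functions on $M$ with
$dz_1\wedge\cdots\wedge dz_n\neq0$. The dual vector fields commute. Substituting
these functions and vector fields for the $x_j$ and $\partial_j$ therefore gives
a thin complex on~$M$, equivalent to the de~Rham complex and of order at most
$2n\log_2n$.

Such functions exist whenever the complexified tangent bundle is trivial, for
instance on every stably parallelisable manifold. This is Gromov's theorem on
totally real immersions, and it follows from convex integration as in
Lemma~\ref{wronskian}. If $M$ is parallelisable and has no closed component,
then by Hirsch's theorem~\cite{H} it immerses in~$\R^n$, and the $z_j$ may be
taken real.

\section{An elliptic complex}\label{ell}
For operators of mixed order, ellipticity is understood in the sense of Douglis
and Nirenberg~\cite{DN}. Each trivial line in the complex is given an integer
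weight, so that an entry from weight $\mu$ to weight $\mu'$ has order at most
$\mu'-\mu$. The complex is \emph{elliptic} if the symbols of precisely these
orders form an exact sequence at every non-zero real covector.

To obtain a thin elliptic complex on $\R^n$, where $n\geq3$, we shall give the
r\^ole of $\partial_t$ to an elliptic operator. Put $p_1=\partial_1+1$ and
$p_j=\partial_j$ for $j\geq2$, and define
$$A=\sum_{j=1}^n\partial_j^2+2\partial_1=\sum_{j=1}^np_j^2-1,\qquad
H=p_1+ip_2.$$
Then
$$A=2\partial_1+(\partial_1-i\partial_2)(H-1)+\sum_{j\geq3}\partial_j^2,
\qquad H-1=\partial_1+i\partial_2.$$
Hence the operators $A,H-1,\partial_3,\ldots,\partial_n$ are obtained from
$\partial_1,\ldots,\partial_n$ by an invertible matrix over
$\C[\partial_1,\ldots,\partial_n]$. Their Koszul complex is therefore isomorphic
to the de~Rham complex.

We first replace the Koszul complex of $H-1,\partial_3,\ldots,\partial_n$ by a
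small complex that still commutes with~$A$. For $j\geq3$, put
$$Y_j=x_jH-(x_1+ix_2)\partial_j.$$
From $[A,x_j]=2p_j$ and $[H,x_1+ix_2]=0$ we find that, for $j,k\geq3$,
\begin{equation}\label{heisenberg}
[A,Y_j]=0,\quad[H,Y_j]=0,\quad[Y_j,Y_k]=0,\quad[\partial_j,Y_k]=\delta_{jk}H.
\end{equation}
Thus the $\partial_j$ and $Y_j$ with $j\geq3$, together with~$H$, represent a
Heisenberg algebra by first order operators commuting with~$A$.

\begin{lemma}\label{small}
There is a complex $W$ in degrees $0,\ldots,n-1$, with ranks between $1$ and $4$
and operators of order at most $10n\log_2n$, that commutes with $A$ and for
which $K(A;W)$ is equivalent to the de~Rham complex.
\end{lemma}
\begin{proof}
Let $R$ be the enveloping algebra of this Heisenberg algebra. It is a domain,
$H$ is central, and $R/(H-1)$ is the Weyl algebra in $n-2$ variables. We regard
complexes of matrices as complexes of free right modules. Let $F$ be the thin
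complex over this Weyl algebra given by Theorem~\ref{order}, or the de~Rham
complex if $n=3$. Let $c$ be the largest degree of its coefficients.

By~(\ref{heisenberg}), the substitution $x_j\mapsto H^{-1}Y_j$ is a homomorphism
from the Weyl algebra to~$R[H^{-1}]$. Apply it to $F$ and multiply each
differential by~$H^c$. The result is a complex $\tilde F$ over $R$ that reduces
to $F$ modulo $H-1$. A monomial $x^\alpha\partial^\beta$ has become
$H^{c-|\alpha|}Y^\alpha\partial^\beta$, which acts on $\R^n$ with order at most
$c+|\beta|$. Hence $W=K(H-1;\tilde F)$ has the stated ranks and orders.

Let $\tilde\Omega$ be the Koszul complex of $\partial_3,\ldots,\partial_n$
over~$R$. Since $H-1$ is not a zero divisor, $W$ and $K(H-1;\tilde\Omega)$ are
quasi-isomorphic, with the same shift of degree, to the reductions of $\tilde F$
and $\tilde\Omega$ modulo $H-1$. These reductions are homotopy equivalent by the
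choice of~$F$. Quasi-isomorphic bounded complexes of free modules are homotopy
equivalent, so $W\simeq K(H-1;\tilde\Omega)$ by matrices over~$R$. These
matrices commute with~$A$. Therefore $K(A;W)$ is equivalent to the Koszul
complex of $A,H-1,\partial_3,\ldots,\partial_n$.
\end{proof}

It remains to find a substitute for the cyclic section. The following is an
explicit instance of Kashiwara's equivalence~\cite{Ka}, applied after Fourier
transform to the smooth quadric defined by~$A$.

\begin{lemma}\label{power}
For each $r\geq1$ there are invertible $r\times r$ matrices $g$ and $h$ over the
Weyl algebra such that
$$g\,\operatorname{diag}(A,\ldots,A)\,h=\operatorname{diag}(A^r,1,\ldots,1).$$
The orders of $g^{\pm1}$ and $h^{\pm1}$ are bounded in terms of $r$ alone.
\end{lemma}
\begin{proof}
Put $B=\frac12\sum_{j=1}^nx_jp_j$. Then $[A,B]=A+1$, so for any polynomial~$q$
we have $q(B)(A+1)=(A+1)q(B-1)$. Equivalently,
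$$q(B)A=A\,q(B-1)+\big(q(B-1)-q(B)\big).$$
Modulo the right ideal generated by~$A$, right multiplication by $A$ therefore
acts on polynomials in $B$ as a difference operator. Applying it $j$ times to
$S=(-B)^j/j!$ gives~$1$. Hence
$$AX+SA^j=1,$$
where $X$ is a polynomial in $A$ and $B$ depending only on~$j$. Elementary row
and column operations now give
$$\begin{pmatrix}A&0\\0&A^j\end{pmatrix}\sim
\begin{pmatrix}A&AX+SA^j\\0&A^j\end{pmatrix}=
\begin{pmatrix}A&1\\0&A^j\end{pmatrix}\sim
\begin{pmatrix}0&1\\-A^{j+1}&0\end{pmatrix},$$
and the lemma follows by induction on~$r$.
\end{proof}

\begin{theorem}\label{elliptic}
For every $n\geq3$ there is an elliptic complex
$$0\to\C\to{\mathcal E}\to{\mathcal E}^2\to{\mathcal E}^2\to\cdots\to
{\mathcal E}^2\to{\mathcal E}\to0$$
on $\R^n$ that is equivalent to the de~Rham complex, and hence locally exact.
Its operators have polynomial coefficients and order at most $Cn\log n$, where
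$C$ is an absolute constant.
\end{theorem}
\begin{proof}
Start with the complex $K(A;W)$ of Lemma~\ref{small}, in which $P_k$ and $Q_k$
have rank $r_k\leq4$. Apply to $P_k$ and $Q_k$ the automorphisms of
Lemma~\ref{power}, so that the component $P_k\to Q_k$ becomes
$\operatorname{diag}(A^{r_k},1,\ldots,1)$. This adds at most an absolute
constant to the order. For each $k$ in turn, cancel the identity block by
Lemma~\ref{gauss}. The order is at most doubled and the complex becomes thin.
Since the component $P_k\to Q_k$ was diagonal, the entry joining the two
surviving lines is still~$A^{r_k}$.

Give the line in $P_k$ the weight $k\kappa$ and the line in $Q_k$ the weight
$k\kappa+2r_k$, where $\kappa$ exceeds the order of the complex by more
than~$8$. The other entries of the $k$th operator go from $P_k$ to $P_{k+1}$,
from $Q_{k-1}$ to~$Q_k$, and from $Q_{k-1}$ to~$P_{k+1}$. Each raises the weight
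by more than its order, so its symbol vanishes. The symbol sequence is thus the
direct sum of the maps $|\xi|^{2r_k}:P_k\to Q_k$, and it is exact for
$\xi\neq0$.
\end{proof}

By~\cite{H}, this complex may be pulled back to any parallelisable manifold with
no closed component. A complex with this symbol has index zero on a closed
manifold, so some new idea would be needed when the Euler characteristic is
non-zero. We do not know whether every closed $n$-manifold has an elliptic
resolution of the constants whose total rank is polynomial in~$n$.

In the classical theory of overdetermined systems of finite type, one seeks
compatibility complexes whose symbols form a free resolution of a module of
finite length over the polynomial ring. By Walker's theorem~\cite{W}, such a
complex has total rank at least~$2^n$. That a locally exact elliptic complex
need not be formally exact was observed by R.T.~Smith~\cite{Sm}.
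Theorem~\ref{elliptic} measures the difference: if one asks only for ellipticity
and local exactness, the least total rank on $\R^n$ falls from $2^n$ to~$2n$.

\end{document}
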